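\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\Tb}{\overline{\T(S)}}
\newcommand{\Ib}{\bar I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H^2}
\newcommand{\p}[1]{\medskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}

\begin{document}

\title{Weil--Petersson isometries via a single stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Teichm\"uller space, Weil--Petersson metric, isometries, mapping class groups}

\begin{abstract}
We give a short proof of the theorem of Masur--Wolf and Brock--Margalit that all Weil--Petersson isometries of Teichm\"uller space come from mapping classes. The proof is an induction in which one curve is pinched. It covers every hyperbolic surface of finite type, and it uses no rigidity theorem for the complex of curves, the pants graph, or the Teichm\"uller metric.
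\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to find the isometries of the Weil--Petersson metric directly from its basic geometry. All surfaces are connected, orientable, of finite type, and of negative Euler characteristic. The surface $S_{g,n}$ has genus $g$, has $n$ punctures, and has \emph{complexity} $\xi=3g-3+n$. We write $\T(S)$ for Teichm\"uller space with its Weil--Petersson metric, and
\[ \Mod(S)=\pi_0(\Homeo^{\pm}(S)) \]
for the extended mapping class group, which acts on $\T(S)$ isometrically.

The theorem below is due to Masur and Wolf \cite{mw} when $\xi\ge 2$ and $S\neq S_{1,2}$, and to Brock and Margalit \cite{bm} in general.

\begin{mthm}
The homomorphism $\eta:\Mod(S)\to\Isom(\T(S))$ is onto. Its kernel is all of $\Mod(S)$ for $S_{0,3}$, is $\Z_2\oplus\Z_2$ for $S_{0,4}$, is $\Z_2$ for $S_{1,1}$, $S_{1,2}$ and $S_{2,0}$, and is trivial for every other surface.
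\end{mthm}

The earlier proofs known to us have two main ingredients. The first produces a mapping class. In \cite{mw}, and in Wolpert's shorter proof \cite{wc}, it is the classification of automorphisms of the complex of curves by Ivanov, Korkmaz and Luo \cite{iv,ko,luo}. In \cite{bm} it is Margalit's theorem on the pants graph \cite{ma}, which rests on that classification. The second ingredient says that an isometry is determined by its values at the maximally noded surfaces. In \cite{wc} and \cite{bm} this comes from Wolpert's convex hull theorem, which builds on Brock's density theorem \cite{br}.

We use neither ingredient. Instead we allow two different surfaces, which makes an induction possible.

\begin{thm}\label{two}
If $\xi(S)\ge1$, then every isometry of $\T(S)$ onto $\T(S')$ is induced by a homeomorphism $S\to S'$.
\end{thm}

Here is the idea. By induction, an isometry agrees with a homeomorphism on the stratum where one curve $\alpha$ is pinched, so we may assume that it fixes this stratum pointwise. After a twist about $\alpha$ it also fixes a point of $\T(S)$, and hence the cone from that point over the stratum. The cone has real codimension one. A negatively curved K\"ahler manifold of complex dimension at least two has no reflections, so the isometry is the identity.

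The only substantial results we quote are the three general facts about the metric in Section~\ref{bg}. Apart from the K\"ahler property, they already enter Wolpert's proof.

\p{Credits.} Lemma~\ref{strata} is essentially due to Masur and Wolf, and we give Wolpert's argument for it \cite{wc}. The proportionality in Lemma~\ref{scale} is noted, but not used, in \cite{bm}, where it is credited to discussions with Leininger. Cutting along a curve and inducting on complexity follows Luo's approach to the complex of curves \cite{luo}. Masur and Wolf study the fixed set of an isometry, and they suggest finding fixed points on geodesics between noded surfaces. The computation of the kernel is classical, and the closing remark is Bestvina's argument from \cite{bm}.

\section{Preliminaries}\label{bg}

We fix notation and state the results that we quote.

\p{Curves.} A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves. A \emph{multicurve} $\sigma$ is a possibly empty set of disjoint curves. The components of $S-\sigma$, viewed as punctured surfaces, are its \emph{pieces}; their complexities add up to $\xi(S)-|\sigma|$. A curve \emph{splits} $S$ if it has two pieces of positive complexity. Thus a curve fails to split $S$ exactly when it is nonseparating or bounds a twice-punctured disk.

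\p{Weil--Petersson metric.} The points of $\T(S)$ are the isotopy classes of complete finite-area hyperbolic metrics on $S$. The cotangent space at $X$ is the space $Q(X)$ of integrable holomorphic quadratic differentials. If $\rho|dz|$ is the hyperbolic metric, then each tangent vector is represented by a unique \emph{harmonic} Beltrami differential $\mu=\bar\phi/\rho^2$ with $\phi\in Q(X)$, and
\[ \|\mu\|^2=\int_X|\mu|^2\rho^2 . \]
A homeomorphism $f:S\to S'$ induces an isometry $f_*:\T(S)\to\T(S')$, which is holomorphic if $f$ preserves orientation and antiholomorphic otherwise. The three assertions below are due respectively to Ahlfors \cite{ah}, to Tromba and Wolpert \cite{tr,wk}, and to Chu and Wolpert \cite{chu,wn}.

\begin{thm}\label{curv}
Let $\xi(S)\ge1$. Then $\T(S)$ is a connected K\"ahler manifold of complex dimension $\xi(S)$. Its sectional curvatures are negative. It is not complete.
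\end{thm}

We use freely that a distance-preserving bijection of Riemannian manifolds is a smooth isometry (Myers--Steenrod).

\p{Stratification.} The completion $\Tb$ was described by Masur \cite{hm}; for the following form, see \cite[\S1.3]{mw} and \cite{wc}.

\begin{thm}\label{compl}
The space $\Tb$ is $\mathrm{CAT}(0)$. It is the disjoint union of strata $\T_\sigma$, one for each multicurve, where $\T_\sigma$ consists of the noded surfaces with exactly $\sigma$ pinched and $\T_\emptyset=\T(S)$. With the induced distance, $\T_\sigma$ is the Riemannian product of the Teichm\"uller spaces of the pieces of $\sigma$. Its closure is $\bigcup_{\tau\supset\sigma}\T_\tau$, the product of their stratified completions.
\end{thm}

These identifications are natural: $f_*$ takes $\T_\sigma$ to $\T_{f(\sigma)}$ by the maps that $f$ induces on the pieces.

\p{Geodesics.} Two points of $\Tb$ are joined by a unique geodesic. Its position was determined by Yamada, Daskalopoulos--Wentworth and Wolpert \cite{ya,dw}, \cite[Theorem 13]{wc}.

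\begin{thm}\label{geod}
The interior of the geodesic from a point of $\T_\sigma$ to a point of $\T_\tau$ lies in $\T_{\sigma\cap\tau}$.
\end{thm}

\section{Complexity one}\label{base}

This section starts the induction by treating $S_{1,1}$ and $S_{0,4}$.

\subsection{The modular group}\label{modular}
We recall the classical picture (see \cite{fm}). For $z\in\Hh$, let $E_z=\mathbb C/(\Z+z\Z)$, and let $E_z^\circ$ be $E_z$ with its four $2$-torsion points removed. The families $E_z-\{0\}$ and $E_z^\circ/{\pm1}$ identify $\Hh$ conformally with $\T(S_{1,1})$ and with $\T(S_{0,4})$.

We regard $\PGL_2(\R)$ as the group of conformal and anticonformal automorphisms of $\Hh$. Both mapping class groups act with image $\PGL_2(\Z)$. The kernel is $\Z_2$ for $S_{1,1}$. For $S_{0,4}$ it is a group $V\cong\Z_2\oplus\Z_2$, whose nontrivial elements induce the three double transpositions of the punctures.

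Curves correspond equivariantly to points of $\mathbb Q\cup\{\infty\}$, and any given curve $\alpha$ may be placed at $\infty$. The mapping classes fixing $\alpha$ then act by
\begin{equation}\label{stab}
z\mapsto z+k\qquad\text{or}\qquad z\mapsto-\bar z+k,\qquad k\in\Z.
\end{equation}
On $S_{1,1}$, the map $z\mapsto z+1$ is induced by a Dehn twist about $\alpha$. On $S_{0,4}$, it is induced by a half twist in either of the twice-punctured disks bounded by $\alpha$.

\subsection{The two metrics}
Let $m_{1,1}$ and $m_{0,4}$ be the two Weil--Petersson metric tensors on $\Hh$.

\begin{lem}\label{scale}
We have $m_{0,4}=2m_{1,1}$.
\end{lem}

\begin{proof}
Under an unbranched cover of degree $k$, a harmonic Beltrami differential lifts to a harmonic one, and its squared norm is multiplied by $k$. Now $E_z^\circ$ covers $E_z-\{0\}$ with degree $4$, by $w\mapsto 2w$, and it covers $E_z^\circ/{\pm1}$ with degree $2$. So the pullback of the metric of $\T(S_{1,4})$ under $z\mapsto E_z^\circ$ equals both $4m_{1,1}$ and $2m_{0,4}$.
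\end{proof}

\begin{lem}\label{one}
Theorem~\ref{two} holds when $\xi(S)=1$. In particular, $\T(S_{1,1})$ and $\T(S_{0,4})$ are not isometric.
\end{lem}

\begin{proof}
Let $G$ be the group of diffeomorphisms of $\Hh$ that multiply $m_{1,1}$ by a constant. Since $m_{1,1}$ is conformal, $G$ is a closed subgroup of $\PGL_2(\R)$, and it contains $\PGL_2(\Z)$. The adjoint action of $\PSL_2(\Z)$ on $\mathfrak{sl}_2(\R)$ is irreducible and preserves the Lie algebra of $G$. So $G$ is discrete or contains $\PSL_2(\R)$. In the second case $\PSL_2(\R)$ acts by isometries, because it has no nontrivial homomorphism to $\R_{>0}$. Then $m_{1,1}$ is homogeneous and hence complete, contrary to Theorem~\ref{curv}.

Thus $G\cap\PSL_2(\R)$ is a Fuchsian group containing $\PSL_2(\Z)$. Its quotient orbifold is noncompact, so by Gauss--Bonnet it has area at least $\pi/3$. This is the area of $\Hh/\PSL_2(\Z)$, so $G=\PGL_2(\Z)$.

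Now let $I:\T(S)\to\T(S')$ be an isometry; then $\xi(S')=1$ by dimension. By Lemma~\ref{scale}, $I$ lies in $G=\PGL_2(\Z)$, and so it preserves $m_{1,1}$. Hence $S$ and $S'$ define the same tensor on $\Hh$. By Lemma~\ref{scale} again $S\cong S'$, and $I$ is induced by a mapping class.
\end{proof}

\section{Proof of Main Theorem}

Let $I$ be an isometry of $\T(S)$ onto $\T(S')$, and let $\Ib$ be its extension to the completions. The two surfaces have the same complexity $\xi$. In the three lemmas below we assume $\xi\ge2$.

\begin{lem}\label{strata}
There is a bijection $\gamma\mapsto\gamma'$ from the curves of $S$ to those of $S'$, inducing a bijection $\sigma\mapsto\sigma'$ of multicurves, with $\Ib(\T_\sigma)=\T_{\sigma'}$. A curve $\gamma$ splits $S$ if and only if $\gamma'$ splits $S'$.
\end{lem}

\begin{proof}
By Theorem~\ref{geod}, interior points of one geodesic lie in one stratum. Conversely, the geodesic between two points of a stratum stays in that Riemannian manifold, so it can be prolonged slightly at both ends. The result is a geodesic of $\Tb$, as is every local geodesic in a $\mathrm{CAT}(0)$ space. So lying in the same stratum is a metric condition, and $\Ib$ maps strata onto strata.

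We have $\sigma\subset\tau$ if and only if $\T_\tau\subset\overline{\T_\sigma}$. The resulting bijection of multicurves is therefore an isomorphism of partially ordered sets, and so it comes from a bijection of curves. Finally, by Theorems~\ref{curv} and~\ref{compl}, $\gamma$ splits $S$ exactly when $\T_\gamma$ has a tangent plane of zero curvature.
\end{proof}

Replacing $I$ by its inverse if necessary, we assume that $S$ has at least as many punctures as $S'$. We fix a curve $\alpha$ in $S$, taken to be nonseparating if $S$ has positive genus, and to bound a twice-punctured disk otherwise.

\begin{lem}\label{extend}
If Theorem~\ref{two} holds in complexity $\xi-1$, then some homeomorphism $f:S\to S'$ satisfies $f_*=\Ib$ on $\T_\alpha$.
\end{lem}

\begin{proof}
The curve $\alpha$ does not split $S$, so $\alpha'$ does not split $S'$. Thus $\T_\alpha=\T(R)$ and $\T_{\alpha'}=\T(R')$, where $R$ and $R'$ are the pieces of complexity $\xi-1$. By hypothesis, $\Ib|_{\T_\alpha}$ is induced by a homeomorphism $h:R\to R'$. Passing to the closure of $\T_\alpha$ shows that $h(\gamma)=\gamma'$ for every curve $\gamma$ in $R$.

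Let $A$ be the set of punctures of $R$ that come from $\alpha$. It has two elements if $\alpha$ is nonseparating, and one otherwise. Define $A'$ in the same way for $\alpha'$, and put $B=h^{-1}(A')$. It suffices to arrange that $A=B$. Indeed, after an isotopy of $h$ we then obtain $f$ by regluing along $\alpha$ if $|A|=2$, and by extending over the twice-punctured disk if $|A|=1$.

\emph{Suppose $\xi\ge3$.} If $R$ has fewer than three punctures, then $S$ is closed. Hence so is $S'$, and $A$ and $B$ both consist of all the punctures of $R$. So assume that $R$ has at least three punctures.

Given two punctures $p\ne q$ of $R$, let $\gamma$ bound a disk in $R$ with exactly these punctures. If $A\subset\{p,q\}$, then $\gamma$ cuts $S$ into pieces of complexities $1$ and $\xi-2$. If not, then $\gamma$ is nonseparating in $S$ or bounds a twice-punctured disk in $S$. The same reasoning applies to $\gamma'=h(\gamma)$ in $S'$, so
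\[ A\subset\{p,q\}\iff\gamma\text{ splits }S\iff\gamma'\text{ splits }S'\iff B\subset\{p,q\}. \]
Each of $A$ and $B$ is the intersection of the pairs containing it, so $A=B$.

\emph{Suppose $\xi=2$.} Then $R\cong R'\cong S_{0,4}$. For a curve $\gamma$ in $R$, the stratum $\T_\gamma$ is $\T(S_{1,1})$ if $A$ is the set of punctures of $R$ on one side of $\gamma$, and it is $\T(S_{0,4})$ otherwise. The same holds for $\T_{\gamma'}$, with $B$ in place of $A$. By Lemma~\ref{one}, $A$ is the set of punctures on a side of $\gamma$ if and only if $B$ is. So either $A$ and $B$ are both single punctures, or they are equal or complementary pairs. In each case some $v\in V$ takes $A$ to $B$. Since $v$ acts trivially on $\T(R)$, we may replace $h$ by $h\circ v$.
\end{proof}

The next lemma carries us from this one stratum to the whole space.

\begin{lem}\label{fix}
Suppose that $S'=S$, that $\Ib$ fixes $\T_\alpha$ pointwise, and that $\Ib$ fixes a point of a stratum $\T_\sigma$ with $\alpha\notin\sigma$. Then $I$ is the identity.
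\end{lem}

\begin{proof}
Geodesics between fixed points are fixed pointwise. Joining the given point to a point of $\T_\alpha$ and applying Theorem~\ref{geod}, we find a fixed point $X\in\T(S)$. It suffices to show that $dI_X$ is the identity.

For $W\in\T_\alpha$, let $e(W)$ be the initial unit vector of the geodesic $[X,W]$. It is fixed by $dI_X$. The map $e$ is continuous, since angles in a $\mathrm{CAT}(0)$ space are bounded by comparison angles. It is injective, since by Theorem~\ref{geod} the segment $[X,W)$ is the maximal geodesic ray of $\T(S)$ with initial vector $e(W)$. So the unit sphere of the fixed space of $dI_X$ receives a continuous injection from the $(2\xi-2)$-manifold $\T_\alpha$. By invariance of domain, the fixed space has real dimension at least $2\xi-1$. Hence $dI_X$ is the identity or the reflection in a real hyperplane.

Suppose that it is the reflection in $\nu^\perp$, where $\nu$ is a unit vector. Let $J$ be the complex structure and $\Rm$ the curvature tensor. As $\xi\ge2$, there is a unit vector $u$ orthogonal to $\nu$ and $J\nu$. Then $dI_X$ fixes $u$, $Ju$ and $J\nu$, negates $\nu$, and preserves $\Rm$. Therefore $\Rm(u,Ju,J\nu,\nu)=0$. But the Bianchi identity and the K\"ahler condition give the standard formula \cite{gk}
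\[ \Rm(u,Ju,J\nu,\nu)=\Rm(u,\nu,\nu,u)+\Rm(u,J\nu,J\nu,u). \]
The right side is a sum of two sectional curvatures, so it is negative by Theorem~\ref{curv}. This is a contradiction.
\end{proof}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{two}]
We induct on $\xi$, starting from Lemma~\ref{one}. Let $\xi\ge2$. By Lemma~\ref{extend} we may assume that $S'=S$ and that $\Ib$ fixes $\overline{\T_\alpha}$ pointwise. Then $\alpha'=\alpha$, and $\gamma'=\gamma$ for every curve $\gamma$ disjoint from $\alpha$.

Extend $\alpha$ to a pants decomposition $\sigma\sqcup\{\alpha\}$, and let $Y$ be the piece of $\sigma$ containing $\alpha$. If $\alpha$ is nonseparating, we choose $\sigma$ so that $Y\cong S_{1,1}$, and we let $t$ be a Dehn twist of $S$ about $\alpha$. Otherwise $Y\cong S_{0,4}$, and we let $t$ be a half twist of $S$ in the twice-punctured disk bounded by $\alpha$. Identify $\T_\sigma=\T(Y)$ with $\Hh$, placing $\alpha$ at $\infty$. In both cases $t_*$ fixes $\T_\alpha$ pointwise and acts on $\T_\sigma$ by $z\mapsto z\pm1$.

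The map $\Ib$ preserves $\T_\sigma$ and fixes the point $\T_{\sigma\cup\{\alpha\}}$. By Lemma~\ref{one}, it acts on $\T_\sigma$ as a mapping class of $Y$ fixing $\alpha$, that is, as one of the maps \eqref{stab}. Composing with a power of $t_*$, we may assume that $k=0$. Now $\Ib$ fixes $\sqrt{-1}\in\T_\sigma$, and it still fixes $\T_\alpha$ pointwise. By Lemma~\ref{fix}, $I$ is the identity.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The space $\T(S_{0,3})$ is a point. For all other surfaces, $\eta$ is onto by Theorem~\ref{two}. The kernels for $\xi=1$ were recalled in Section~\ref{modular}, so let $\xi\ge2$ and fix $X\in\T(S)$.

Orientation-reversing classes act antiholomorphically, hence nontrivially. The orientation-preserving stabilizer of $X$ is the group of conformal automorphisms of $X$, and an isometry fixing $X$ is determined by its derivative there. So $\ker(\eta)$ is the group of conformal automorphisms acting trivially on $Q(X)$.

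Now $Q(X)$ is the space of sections of $2K+D$ on the compactification of $X$, where $K$ is canonical and $D$ is the sum of the punctures. Unless $S$ is $S_{2,0}$ or $S_{1,2}$, this divisor has degree $4g-4+n\ge2g+1$ and so is very ample. Ratios of elements of $Q(X)$ then separate points, and the kernel is trivial.

For $S_{2,0}$, write $X$ as $y^2=P(x)$; a basis of $Q(X)$ is $x^j\,dx^2/y^2$ for $j=0,1,2$. For $S_{1,2}$, write $X=E_z-\{\pm a\}$; a basis is $dw^2$ and $dw^2/(\wp(w)-\wp(a))$. An element of the kernel preserves the degree two function $x$ or $\wp$, so it is the identity or the covering involution. That involution does fix the basis, and so $\ker(\eta)\cong\Z_2$.
\end{proof}

\p{Remark.} In \cite{mw} and \cite{bm}, a distance-preserving map $I:\T(S)\to\T(S)$ is not assumed to be onto. It always is. Its image is open by invariance of domain. The image of $\Ib$ is complete, hence closed. So if $\Ib(W)\in\T(S)$, the preimage of a compact neighborhood of $\Ib(W)$ is a compact neighborhood of $W$. No noded surface has a compact neighborhood, since the twist about a pinched curve is unbounded on each of its neighborhoods \cite[\S2]{wc}. Thus $I(\T(S))=\T(S)\cap\Ib(\Tb)$ is also closed in the connected space $\T(S)$, and $I$ is onto.

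\end{document}
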